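\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\X}{\mathrm{X}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof for the splitting of 2D NSE]{A short proof of the speed of convergence of the splitting up method for the 2D stochastic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bessaih, Brze\'zniak and Millet on the localized $L^2(\Omega)$ convergence, with speed $1/2$, of the Lie-Trotter scheme for the stochastic Navier-Stokes equations on the 2D torus. The two steps of the scheme are combined into one process, which solves the equations up to a small residual. The usual uniqueness argument then bounds the error, and no a priori estimate of the exact solution is needed. Noise depending on the gradient is covered, under weaker assumptions and with a smaller constant. One of the original bounds, the uniform bound for the deterministic step between grid points, is false as stated by a logarithmic factor. We prove its sharp form.
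\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $\mathbb{T}^2$ be a two-dimensional torus. On $[0,T]\times\mathbb{T}^2$ we consider the equations
\begin{equation}\label{NS}
\partial_tu-\Delta u+(u\cdot\nabla)u+R(t,u)+\nabla p=G(t,u)\dot W,\qquad \nabla\cdot u=0,
\end{equation}
with $u(0)=u_0$, where $R$ is a Lipschitz term of Coriolis type and $W$ is a cylindrical Wiener process. Fix $\eps\in[0,1)$. On each interval of a grid of mesh $T/n$, the splitting up method first solves the deterministic equations with viscosity $1-\eps$, and then the stochastic Stokes equation with viscosity $\eps$. This produces two processes, $u^n$ and $y^n$.

Splitting methods for stochastic PDEs were studied in \cite{BGR}, and their speed of convergence for linear equations in \cite{GK}. For equations such as \eqref{NS} it is usual to localize the error and to measure the speed in probability, following Printems \cite{Pri}. For Euler schemes see \cite{CP,BD} and the survey \cite{BPW}.

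The scheme above was analysed by Bessaih, Brze\'zniak and Millet \cite{BBM}; we quote statement numbers from the arXiv version. Write $|\cdot|$, $\|\cdot\|$ and $|\cdot|_\X$ for the $L^2$, $H^1$ and $L^4$ norms, and let
\[
\Omega^n_M(t)=\Big\{\int_0^t\big(|u|_\X^4+|u^n|_\X^4\big)\,ds\le M\Big\}.
\]
Suppose that $\E\|u_0\|^8<\infty$, and that the constants governing the dependence of $G$ on the gradient satisfy $K_2<2/7$ and $L_2$ small enough. Theorem 5.2 of \cite{BBM} then asserts, with $K(M,T)=C\exp(Ce^{3M})$, that
\begin{align}
\E\Big[1_{\Omega^n_M(T)}\sup_{s<T}\big(|u^n(s)-u(s)|^2+|y^n(s)-u(s)|^2\big)\Big]&\le \frac{K(M,T)}{n},\label{old1}\\
\E\Big[1_{\Omega^n_M(t)}\int_0^t\big(\|u^n-u\|^2+\|y^n-u\|^2\big)\,ds\Big]&\le \frac{K(M,T)}{n}.\label{old2}
\end{align}
The speed $1/2$ in probability follows \cite[Corollary 5.3]{BBM}.

The proof in \cite{BBM} estimates moments and increments of the scheme twice, for the velocity and for the vorticity, and uses $H^1$ and $H^2$ bounds on $u$. It then splits the error into eight terms and a stochastic integral, applies a special Gronwall lemma, and makes three more energy computations between grid points. The closest later work that we know is by Bessaih and Millet \cite[Section 3]{BM}. For $\eps=0$ they localize on $u$ alone and obtain a simply exponential constant. They take the a priori estimates from \cite{BBM}, and again use the regularity of $u$ and a term by term expansion of the error.

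The aim of this paper is a shorter proof, valid for every $\eps\in[0,1)$. Both earlier arguments compare the drift of $u^n$ with that of $u$, so that the exact solution enters the remainder terms. We show instead that a continuous combination $z^n$ of the two steps solves \eqref{NS} up to a residual which involves \emph{only the scheme}. One supermartingale gives all the moment bounds needed for this residual, and the rest is the proof of uniqueness for \eqref{NS}. No moment or additional regularity of $u$, no vorticity equation and no separate $L^2$ theory of the scheme are used, nor is any lemma of \cite{BBM} or \cite{BM}. It suffices that $\E\|u_0\|^6<\infty$, $K_2<2/5$ and $L_2<2$. The localization concerns $u$ only, and the constant is $Ce^{cM}$.

One correction to the statement is unavoidable. \emph{The part of \eqref{old1} concerning $u^n$ is false}, already for additive noise, because $u^n$ does not feel the noise between grid points. The argument in \cite{BBM} treats one interval at a time, and so bounds this part with the maximum over intervals outside the expectation. We prove that form, the same bound for the maximum over grid points, the part of \eqref{old1} concerning $y^n$, and \eqref{old2} (Theorem \ref{th-main}). With the full supremum inside the expectation, we show that the exact order for $u^n$ is $(\log n)/n$ (Proposition \ref{prop-log}).

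Several ingredients are borrowed. For $\eps=0$, the process $z^n$ is the auxiliary process of \cite{BBM}. For $\eps>0$ we modify it so that it has no jumps. The computation of $\gamma$ in Lemma \ref{lem-inc} is of the same kind as those in \cite[Propositions 3.3 and 4.3]{BBM}. Running the two steps one after the other on a single clock comes from Gy\"ongy and Krylov \cite{GK}. The exponential weight is the one in Schmalfuss' uniqueness proof \cite{Sch}. Hutzenthaler and Jentzen \cite{HJ} developed the use of such weights to estimate approximations through their residuals.

Section \ref{sec-prelim} contains the assumptions and the scheme. Section \ref{sec-apriori} estimates the residual, and Section \ref{sec-speed} proves the main theorem. Section \ref{sec-log} deals with the logarithm. Constants may depend on $T$, $\eps$, the torus, $\E\|u_0\|^6$ and the constants in the assumptions, but never on $n$ or $M$.

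\section{Preliminaries and assumptions}\label{sec-prelim}

\subsection{Functional setting}
Let $H$ be the space of divergence free $L^2$ vector fields on $\mathbb{T}^2$ with mean zero, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $A=-\Delta$ on $D(A)=H\cap H^2$, and let $V=H\cap H^1$ carry the norm $\|v\|=|A^{1/2}v|$. We use the Poincar\'e inequalities $|v|\le C\|v\|$ and $\|v\|\le C|Av|$ without comment. Set $\X=H\cap L^4$ and $\lb B(v,w),\phi\rb=\int(v\cdot\nabla w)\cdot\phi\,dx$. The following facts are classical \cite{Tem}. For $v,w\in V$,
\begin{equation}\label{B1}
\lb B(v,w),w\rb=0,\qquad \|B(v,w)\|_{V'}\le|v|_\X|w|_\X,\qquad |v|_\X^2\le C|v|\,\|v\|,
\end{equation}
and for $v\in D(A)$,
\begin{equation}\label{B2}
(B(v,v),Av)=0,\qquad |B(v,v)|\le C\|v\|\,|Av|.
\end{equation}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $K$, relative to a filtration $(\mathcal{F}_t)$ satisfying the usual conditions. The Hilbert-Schmidt norms of operators from $K$ into $H$ and into $V$ are written $|\cdot|_\HS$ and $\|\cdot\|_\HS$.

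We use the It\^o formula of \cite{KR}; see also \cite[Theorem 4.2.5]{LR}. Let $Y\subset Z\subset Y'$ be a Gelfand triple of Hilbert spaces, and let $dx=f\,dt+\sigma\,dW$ with $x(0)\in Z$. Suppose that $x$, $f$, $\sigma$ are progressively measurable and a.s. square integrable in time, with values in $Y$, $Y'$ and the Hilbert-Schmidt operators into $Z$ respectively. Then $x$ is continuous in $Z$ and
\[
d|x|_Z^2=\big(2\lb f,x\rb+|\sigma|^2_{\HS(K,Z)}\big)dt+2(x,\sigma\,dW)_Z .
\]
The triples will be $V\subset H\subset V'$ and $D(A)\subset V\subset H$.

\subsection{Assumptions on the coefficients}
Fix $\eps\in[0,1)$. When $\eps=0$, all terms with a factor $\eps$ are absent. The bounds below hold for all $t\in[0,T]$.

\smallskip\noindent\textbf{Assumption (G1).} $G$ is continuous from $[0,T]\times V$ (from $[0,T]\times H$ if $\eps=0$) to the Hilbert-Schmidt operators from $K$ into $H$, and
\begin{align*}
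|G(t,v)|_\HS^2&\le K_0+K_1|v|^2+\eps K_2\|v\|^2,\\
|G(t,v)-G(t,w)|_\HS^2&\le L_1|v-w|^2+\eps L_2\|v-w\|^2.
\end{align*}

\noindent\textbf{Assumption (G2).} For $v,w\in D(A)$ (for $v,w\in V$ if $\eps=0$),
\begin{align*}
\|G(t,v)\|_\HS^2&\le K_0+K_1\|v\|^2+\eps K_2|Av|^2,\\
\|G(t,v)-G(t,w)\|_\HS^2&\le L_1\|v-w\|^2+\eps L_2|A(v-w)|^2.
\end{align*}

\noindent\textbf{Assumption (R1).} $R:[0,T]\times H\to H$ is continuous, $|R(t,0)|\le R_0$, and $|R(t,v)-R(t,w)|\le R_1|v-w|$.

\smallskip\noindent\textbf{Assumption (R2).} $R(t,\cdot)$ maps $V$ to $V$, and the bounds of (R1) also hold in the norm $\|\cdot\|$.

\smallskip
In \cite{BBM}, (G2) and (R2) are expressed through the curl. Since $|\mathrm{curl}\,v|_{L^2}=\|v\|$ on $V$, the conditions above are the ones used there. Throughout the paper we suppose that these four assumptions hold, that $u_0$ is $\mathcal{F}_0$-measurable, and that
\begin{equation}\label{standing}
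K_2<\tfrac25,\qquad L_2<2,\qquad \E\|u_0\|^6<\infty .
\end{equation}

Put $F_\eps(t,v)=(1-\eps)Av+B(v,v)+R(t,v)$ and $F=F_0$. We let $u$ be a solution of \eqref{NS}, that is, an adapted process with paths in $C([0,T];H)\cap L^2(0,T;V)$ such that, in $V'$,
\begin{equation}\label{SNS}
du+F(t,u)\,dt=G(t,u)\,dW,\qquad u(0)=u_0 .
\end{equation}
For existence and uniqueness see \cite{CM,Sch}. We shall use nothing about $u$ beyond this definition. By \eqref{B1}, it implies that $\int_0^T|u|_\X^4\,dt<\infty$ a.s.

\subsection{Description of the scheme}
Let $h=T/n$, $t_k=kh$, $I_k=[t_k,t_{k+1})$ and $y^n(0^-)=u_0$. For $k=0,\dots,n-1$, solve successively on $I_k$
\begin{align}
\dot u^n+F_\eps(t,u^n)&=0, & u^n(t_k)&=y^n(t_k^-),\label{det}\\
dy^n+\eps Ay^n\,dt&=G(t,y^n)\,dW, & y^n(t_k)&=u^n(t_{k+1}^-).\label{sto}
\end{align}
Set $u^n(T)=y^n(T)=y^n(T^-)$.

Both problems are classically well posed for data in $V$. The solution of \eqref{det} belongs to $C(\bar I_k;V)\cap L^2(I_k;D(A))\cap H^1(I_k;H)$ and is $\mathcal{F}_{t_k}$-measurable; see \cite[Section 3]{Tem}, where the Lipschitz term $R$ changes nothing. If $\eps>0$, then \eqref{sto} is monotone and coercive in the triple $D(A)\subset V\subset H$, because $K_2,L_2<2$. It therefore has a unique adapted solution in $C(\bar I_k;V)\cap L^2(I_k;D(A))$ \cite{KR}. If $\eps=0$, it is a stochastic differential equation in $V$ with Lipschitz coefficient.

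\section{A priori estimates for the scheme}\label{sec-apriori}

\subsection{Moments}
Put $\psi(v)=1+\|v\|^2$.

\begin{lemma}\label{lem-mom}
For every $n\ge1$,
\begin{gather}
\sup_{t\le T}\E\big[\psi(u^n(t))^3+\psi(y^n(t))^3\big]+\E\sup_{t\le T}\psi(y^n(t))^2\le C,\label{mom1}\\
\E\int_0^T\big(|Au^n|^2+|\dot u^n|^2+\eps|Ay^n|^2+\|G(t,y^n)\|_\HS^2\big)\,dt\le C,\label{mom2}
\end{gather}
where $\dot u^n$ is the derivative inside the intervals $I_k$.
\end{lemma}

\begin{proof}
Let $\Phi=\psi^3$. On $I_k$, \eqref{B2} and (R2) give, for a constant $\lambda>0$,
\begin{equation}\label{phi1}
\frac{d}{dt}\Phi(u^n)+6(1-\eps)\psi(u^n)^2|Au^n|^2\le\lambda\Phi(u^n).
\end{equation}
By the It\^o formula in $V$, the process $\psi(y^n)$ has drift $-2\eps|Ay^n|^2+\|G\|_\HS^2$, and its quadratic variation has density at most $4\psi\|G\|_\HS^2$. Hence the drift of $\Phi(y^n)$ is at most $\psi^2(-6\eps|Ay^n|^2+15\|G\|_\HS^2)$. Using (G2), and increasing $\lambda$ if necessary, we get
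\begin{equation}\label{phi2}
d\Phi(y^n)+(6-15K_2)\,\eps|Ay^n|^2dt\le\lambda\Phi(y^n)\,dt+dm,
\end{equation}
where $m$ is a continuous local martingale and $6-15K_2>0$.

Use the integrating factor $e^{-\lambda(t_k+t)}$ in \eqref{phi1} and $e^{-\lambda(t_{k+1}+t)}$ in \eqref{phi2}. These factors agree at the end of each step and the beginning of the next, so the inequalities telescope. Thus, for $t\in I_k$,
\begin{gather*}
\kappa\,\Phi(u^n(t))\le\Theta(t_k),\\
\kappa\Big[\Phi(y^n(t))+\int_0^{t_{k+1}}\psi(u^n)^2|Au^n|^2ds+\eps\int_0^t|Ay^n|^2ds\Big]\le\Theta(t).
\end{gather*}
Here $\kappa=e^{-2\lambda T}\min\{1,6(1-\eps),6-15K_2\}$, and $\Theta$ is a continuous local martingale on $[0,T]$ with $\Theta(0)=\Phi(u_0)$. Being nonnegative, $\Theta$ is a supermartingale. So $\E\Theta(t)\le\E\Phi(u_0)$, and $\PP(\sup_t\Theta(t)\ge x)\le\E\Phi(u_0)/x$ for $x>0$, whence $\E\sup_t\Theta(t)^{2/3}\le C$. This proves \eqref{mom1}. It also proves \eqref{mom2}, in view of (G2) and of the bound $|\dot u^n|^2\le C(1+\psi(u^n)|Au^n|^2)$, which follows from \eqref{B2} and (R1).
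\end{proof}

\subsection{The process $z^n$ and its residual}
For $t\in I_k$ let
\[
\gamma(t)=u^n(t_{k+1}^-)-u^n(t),\qquad \delta(t)=y^n(t)-y^n(t_k),
\]
and put $\gamma(T)=\delta(T)=0$. Since $y^n(t_k)=u^n(t_{k+1}^-)$, we can define
\begin{equation}\label{defz}
z^n=u^n+\delta=y^n-\gamma .
\end{equation}
This process is adapted. It is continuous in $V$, because $z^n(t_k^-)=y^n(t_k^-)=u^n(t_k)=z^n(t_k)$, and $dz^n=du^n+dy^n$ on each $I_k$. Therefore
\begin{equation}\label{eqz}
dz^n+F(t,z^n)\,dt=r\,dt+\big(G(t,z^n)+q\big)\,dW,\qquad z^n(0)=u_0,
\end{equation}
where
\[
r=F_\eps(t,z^n)-F_\eps(t,u^n)-\eps A\gamma,\qquad q=G(t,y^n)-G(t,z^n).
\]

\begin{lemma}\label{lem-inc}
For every $n\ge1$ and $0\le k<n$,
\begin{gather}
\E\sup_{t\le T}|\gamma(t)|^2+\E\sup_{t\in I_k}|\delta(t)|^2+\E\int_0^T\big(\|\gamma\|^2+\|\delta\|^2\big)\,dt\le Ch,\label{inc}\\
\Xi:=\E\int_0^T\big(\|r\|_{V'}^2+|q|_\HS^2\big)\,dt\le Ch.\label{res}
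\end{gather}
\end{lemma}

\begin{proof}
\emph{The deterministic increment.} Clearly $\sup_t|\gamma(t)|^2\le h\int_0^T|\dot u^n|^2dt$. For almost every $t\in I_k$,
\begin{align*}
\|\gamma(t)\|^2&=2\int_t^{t_{k+1}}\big(\dot u^n(s),Au^n(s)-Au^n(t)\big)\,ds\\
&\le\int_{I_k}\big(2|\dot u^n|^2+|Au^n|^2\big)\,ds+h|Au^n(t)|^2 .
\end{align*}
Integration in $t$ and \eqref{mom2} give both bounds on $\gamma$.

\emph{The stochastic increment.} By (G1) and \eqref{mom1}, $\sup_t\E|G(t,y^n(t))|_\HS^6\le C$. So \eqref{sto}, Doob's inequality and \eqref{mom2} give
\[
\E\sup_{t\in I_k}|\delta(t)|^2\le2h\eps\,\E\int_{I_k}|Ay^n|^2ds+8\,\E\int_{I_k}|G(s,y^n)|_\HS^2\,ds\le Ch .
\]
Let $S(s)=e^{-\eps sA}$. For $t\in I_k$, variation of constants yields
\[
\delta(t)=\big(S(t-t_k)-I\big)y^n(t_k)+\int_{t_k}^tS(t-s)G(s,y^n(s))\,dW(s).
\]
The operators $S(s)$ and $S(s)-I$ are contractions on $H$ and on $V$. Since $(1-e^{-x})^2\le x$, we also have $|(S(s)-I)v|^2\le s\|v\|^2$ and $\|(S(s)-I)v\|^2\le s|Av|^2$. In the norm of $H$, \eqref{mom1} and the Burkholder-Davis-Gundy inequality thus give
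\begin{equation}\label{six}
\sup_{t\le T}\E|\delta(t)|^6\le Ch^3 .
\end{equation}
In the norm of $V$, we write $y^n(t_k)=u^n(t)+\gamma(t)$ and obtain
\[
\E\|\delta(t)\|^2\le3\,\E\Big[h|Au^n(t)|^2+\|\gamma(t)\|^2+\int_{I_k}\|G(s,y^n)\|_\HS^2\,ds\Big].
\]
Integration in $t$ and \eqref{mom2} complete the proof of \eqref{inc}.

\emph{The residual.} We have $B(z^n,z^n)-B(u^n,u^n)=B(\delta,z^n)+B(u^n,\delta)$. By \eqref{B1}, its squared $V'$ norm is at most $C|\delta|\,\|\delta\|(\|z^n\|^2+\|u^n\|^2)$. The other terms of $r$ and $q$ are Lipschitz, so
\[
\|r\|_{V'}^2+|q|_\HS^2\le C\big(\|\gamma\|^2+\|\delta\|^2\big)+C|\delta|^2\big(\|z^n\|^4+\|u^n\|^4\big).
\]
By \eqref{mom1}, $\E\|u^n(t)\|^6+\E\|z^n(t)\|^6\le C$. H\"older's inequality and \eqref{six} then bound the expectation of the last term by $Ch$, uniformly in $t$. Now \eqref{res} follows from \eqref{inc}.
\end{proof}

\section{Speed of convergence of the scheme}\label{sec-speed}

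We now apply the uniqueness argument to the pair \eqref{SNS}, \eqref{eqz}.

\begin{proposition}\label{prop-stab}
Let $e^n=z^n-u$. There is a constant $c>0$ such that, with $\rho(t)=\exp\big(-c\int_0^t(1+|u|_\X^4)\,ds\big)$,
\[
\E\sup_{t\le T}\rho(t)|e^n(t)|^2+\E\int_0^T\rho\,\|e^n\|^2dt\le C\,\Xi\le Ch .
\]
\end{proposition}

\begin{proof}
Put $\sigma=G(t,z^n)-G(t,u)+q$. The It\^o formula in $H$ gives
\[
d|e^n|^2=\big[-2\lb F(t,z^n)-F(t,u),e^n\rb+2\lb r,e^n\rb+|\sigma|_\HS^2\big]dt+2(e^n,\sigma\,dW).
\]
By \eqref{B1}, $\lb B(z^n,z^n)-B(u,u),e^n\rb=\lb B(e^n,u),e^n\rb$. For $\eta>0$, Young's inequality with \eqref{B1} and (G1) gives
\begin{align*}
2|\lb B(e^n,u),e^n\rb|&\le C|u|_\X|e^n|^{1/2}\|e^n\|^{3/2}\le\eta\|e^n\|^2+C_\eta|u|_\X^4|e^n|^2,\\
2\lb r,e^n\rb&\le\eta\|e^n\|^2+C_\eta\|r\|_{V'}^2,\\
|\sigma|_\HS^2&\le(1+\eta)\big(L_1|e^n|^2+\eps L_2\|e^n\|^2\big)+C_\eta|q|_\HS^2 .
\end{align*}
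Fix $\eta$ so that $a:=2-2\eta-(1+\eta)\eps L_2>0$, and take $c=C_\eta+2R_1+(1+\eta)L_1$. The derivative of $\rho$ then absorbs all the terms in $|e^n|^2$, and we are left with
\begin{multline}\label{energy}
\rho(t)|e^n(t)|^2+a\int_0^t\rho\|e^n\|^2ds\\
\le C\int_0^T\big(\|r\|_{V'}^2+|q|_\HS^2\big)ds+2\int_0^t\rho\,(e^n,\sigma\,dW).
\end{multline}

Let $\tau_j$ be the first time at which $|e^n(t)|^2+\int_0^t(\|e^n\|^2+|q|_\HS^2)\,ds$ reaches $j$, or $T$ if there is none. Stopped at $\tau_j$, the stochastic integral is a martingale. Taking expectations in \eqref{energy} gives $\E\int_0^{\tau_j}\rho\|e^n\|^2ds\le C\Xi$, and hence $\E\int_0^{\tau_j}\rho|\sigma|_\HS^2\,ds\le C\Xi$.

Next let $s_j=\E\sup_{t\le\tau_j}\rho(t)|e^n(t)|^2$, which is at most $j$. Taking the supremum in \eqref{energy} and using the Burkholder-Davis-Gundy and Cauchy-Schwarz inequalities, we get
\[
s_j\le C\Xi+Cs_j^{1/2}\Big(\E\int_0^{\tau_j}\rho|\sigma|_\HS^2\,ds\Big)^{1/2}\le C\Xi+C(s_j\Xi)^{1/2}.
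\]
Thus $s_j\le C\Xi$. Let $j\to\infty$ and use \eqref{res}.
\end{proof}

For $M>0$ and $t\in[0,T]$ put
\[
\Omega_M(t)=\Big\{\int_0^t|u|_\X^4\,ds\le M\Big\}.
\]
Since $\Omega^n_M(t)\subset\Omega_M(t)$ and $Ce^{cM}\le C\exp(ce^{3M})$, the bounds below imply the same bounds with the sets and the constant of \cite{BBM}.

\begin{theorem}\label{th-main}
Let $\eps\in[0,1)$, and assume {\rm(G1)}, {\rm(G2)}, {\rm(R1)}, {\rm(R2)} and \eqref{standing}. There are constants $c,C>0$ such that, for all $n\ge1$, $M>0$ and $t\in[0,T]$,
\begin{align}
\E\Big[1_{\Omega_M(t)}\Big(\sup_{s\le t}|y^n(s)-u(s)|^2+\max_{t_k\le t}|u^n(t_k)-u(t_k)|^2\Big)\Big]&\le\frac{Ce^{cM}}{n},\label{main1}\\
\max_{0\le k<n}\E\Big[1_{\Omega_M(T)}\sup_{s\in I_k}|u^n(s)-u(s)|^2\Big]&\le\frac{Ce^{cM}}{n},\label{main2}\\
\E\Big[1_{\Omega_M(t)}\int_0^t\big(\|u^n-u\|^2+\|y^n-u\|^2\big)\,ds\Big]&\le\frac{Ce^{cM}}{n}.\label{main3}
\end{align}
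\end{theorem}

\begin{proof}
On $\Omega_M(t)$ we have $\rho(s)\ge e^{-c(T+M)}$ for $s\le t$. So Proposition \ref{prop-stab} gives
\begin{equation}\label{loc}
\E\Big[1_{\Omega_M(t)}\Big(\sup_{s\le t}|e^n(s)|^2+\int_0^t\|e^n\|^2ds\Big)\Big]\le Ce^{cM}h .
\end{equation}
By \eqref{defz}, $y^n-u=e^n+\gamma$ and $u^n-u=e^n-\delta$, with $\delta(t_k)=0$. All three bounds now follow from \eqref{loc} and \eqref{inc}.
\end{proof}

\begin{corollary}\label{cor}
Under the same assumptions, let
\[
\mathcal{E}_n=\max_{k\le n}|u^n(t_k)-u(t_k)|+\sup_{s\le T}|y^n(s)-u(s)|+\|u^n-u\|_{L^2(0,T;V)}+\|y^n-u\|_{L^2(0,T;V)} .
\]
For every sequence $a_n\to\infty$, we have $\PP(\mathcal{E}_n\ge a_n/\sqrt n)\to0$.
\end{corollary}

\begin{proof}
By Markov's inequality, this probability is at most $\PP(\Omega_M(T)^c)+Ce^{cM}a_n^{-2}$. Let $n\to\infty$, then $M\to\infty$, and recall that $\int_0^T|u|_\X^4\,dt<\infty$ a.s.
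\end{proof}

\section{Uniform error of $u^n$ between the grid points}\label{sec-log}

It remains to settle the part of \eqref{old1} concerning $u^n$. The logarithm below is that of L\'evy's modulus of continuity. Bounds of this type for It\^o processes are due to Fischer and Nappo \cite{FN}; we give a direct proof of the one we need.

\begin{proposition}\label{prop-log}
{\rm(i)} Under the assumptions of Theorem \ref{th-main}, for all $n\ge1$ and $M>0$,
\[
\E\Big[1_{\Omega_M(T)}\sup_{s\le T}|u^n(s)-u(s)|^2\Big]\le C\,\frac{e^{cM}+\log n}{n}.
\]
{\rm(ii)} Let $\eps\in[0,1)$, $u_0=0$, $R=0$, $K=\mathbb{R}$, and $G(t,v)=g$ for a fixed $g\in V\setminus\{0\}$. There are $M,c_0>0$ such that, for all large $n$,
\[
\E\Big[1_{\Omega^n_M(T)}\sup_{s<T}|u^n(s)-u(s)|^2\Big]\ge c_0\,\frac{\log n}{n}.
\]
\end{proposition}

The data in (ii) satisfy the hypotheses of \cite[Theorem 5.2]{BBM}, with $K_2$ and $L_2$ as small as we like. So \eqref{old1} fails for every choice of $K(M,T)$.

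\begin{proof}
(i) By \eqref{loc}, it suffices to show that $\E\sup_t|\delta(t)|^2\le Ch(1+\log n)$. The drift part of $\delta$ has square at most $h\eps\int_0^T|Ay^n|^2dt$, which is controlled by \eqref{mom2}. For the martingale part, let $\Gamma(t)=\sup_{s\le t}\psi(y^n(s))^{1/2}$ and
\[
N_k(t)=\int_{t_k}^t\Gamma(s)^{-1}G(s,y^n(s))\,dW(s),\qquad \mu_k=\sup_{t\in I_k}|N_k(t)| .
\]
The process $\Gamma$ is nondecreasing, and continuous on $I_k$. Integration by parts gives, for $t\in I_k$,
\[
\Big|\int_{t_k}^tG(s,y^n)\,dW\Big|=\Big|\Gamma(t)N_k(t)-\int_{t_k}^tN_k\,d\Gamma\Big|\le2\Gamma(T)\mu_k .
\]
By (G1), the integrand of $N_k$ is bounded by a constant $C_0$. For integers $p\ge1$, the It\^o formula gives
\[
\E|N_k(t)|^{2p}\le p(2p-1)C_0^2\int_{t_k}^t\E|N_k(s)|^{2p-2}ds,
\]
so by induction $\E|N_k(t)|^{2p}\le(2p-1)!!\,C_0^{2p}(t-t_k)^p$. By Doob's inequality, $\E\mu_k^{2p}\le4(2pC_0^2h)^p$. Taking $p=2+\lfloor\log n\rfloor$, we obtain
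\[
\big(\E\max_k\mu_k^4\big)^{1/2}\le\Big(\sum_k\E\mu_k^{2p}\Big)^{1/p}\le(4n)^{1/p}\,2pC_0^2h\le Ch(1+\log n).
\]
Since $\E\Gamma(T)^4\le C$ by \eqref{mom1}, the Cauchy-Schwarz inequality proves (i).

(ii) Put $\Delta_k=W(t_{k+1})-W(t_k)$. Then
\[
(y^n-u^n)(t_{k+1}^-)=g\Delta_k-\eps\int_{I_k}Ay^n\,ds,
\]
and therefore
\begin{equation}\label{lower}
|g|^2\max_k\Delta_k^2\le4\sup_{s<T}|u^n-u|^2+4\sup_{s<T}|y^n-u|^2+2h\eps\int_0^T|Ay^n|^2ds .
\end{equation}
By \eqref{mom1} and the a.s. finiteness of $\int_0^T|u|_\X^4\,dt$, we can fix $M$ such that $\PP(\Omega^n_M(T))\ge1/2$ for all $n$. The $\Delta_k$ are independent centred Gaussian variables of variance $h$, and $n\,\PP(\Delta_0^2\ge h\log n)\to\infty$. Hence $\PP(\max_k\Delta_k^2\ge h\log n)\to1$.

Multiply \eqref{lower} by $1_{\Omega^n_M(T)}$ and take expectations. For large $n$ the left side is at least $\frac14|g|^2h\log n$. The last two terms are $O(h)$ by \eqref{main1} and \eqref{mom2}. This proves (ii).
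\end{proof}

\begin{thebibliography}{99}

\bibitem{BGR} A. Bensoussan, R. Glowinski and A. R\u{a}\c{s}canu, Approximation of some stochastic differential equations by the splitting up method, \emph{Appl. Math. Optim.} 25 (1992), 81--106.

\bibitem{BBM} H. Bessaih, Z. Brze\'zniak and A. Millet, Splitting up method for the 2D stochastic Navier-Stokes equations, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 2 (2014), 433--470; arXiv:1309.5633.

\bibitem{BM} H. Bessaih and A. Millet, Strong $L^2$ convergence of time numerical schemes for the stochastic two-dimensional Navier-Stokes equations, \emph{IMA J. Numer. Anal.} 39 (2019), 2135--2167; arXiv:1801.03548.

\bibitem{BD} D. Breit and A. Dodgson, Convergence rates for the numerical approximation of the 2D stochastic Navier-Stokes equations, \emph{Numer. Math.} 147 (2021), 553--578.

\bibitem{BPW} D. Breit, A. Prohl and J. Wichmann, Numerical analysis of the stochastic Navier-Stokes equations, arXiv:2508.05564.

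\bibitem{CP} E. Carelli and A. Prohl, Rates of convergence for discretizations of the stochastic incompressible Navier-Stokes equations, \emph{SIAM J. Numer. Anal.} 50 (2012), 2467--2496.

\bibitem{CM} I. Chueshov and A. Millet, Stochastic 2D hydrodynamical type systems: well posedness and large deviations, \emph{Appl. Math. Optim.} 61 (2010), 379--420.

\bibitem{FN} M. Fischer and G. Nappo, On the moments of the modulus of continuity of It\^o processes, \emph{Stoch. Anal. Appl.} 28 (2010), 103--122.

\bibitem{GK} I. Gy\"ongy and N. Krylov, On the splitting-up method and stochastic partial differential equations, \emph{Ann. Probab.} 31 (2003), 564--591.

\bibitem{HJ} M. Hutzenthaler and A. Jentzen, On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with nonglobally monotone coefficients, \emph{Ann. Probab.} 48 (2020), 53--93; arXiv:1401.0295.

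\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{LR} W. Liu and M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{Pri} J. Printems, On the discretization in time of parabolic stochastic partial differential equations, \emph{M2AN Math. Model. Numer. Anal.} 35 (2001), 1055--1078.

\bibitem{Sch} B. Schmalfuss, Qualitative properties for the stochastic Navier-Stokes equation, \emph{Nonlinear Anal.} 28 (1997), 1545--1563.

\bibitem{Tem} R. Temam, \emph{Navier-Stokes Equations and Nonlinear Functional Analysis}, SIAM, 1983.

\end{thebibliography}

\end{document}
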